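\documentclass[11pt]{amsart}
\usepackage{fullpage,hyperref}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\numberwithin{equation}{section}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{refthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\DeclareMathOperator{\lk}{lk}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\kp}{\varkappa}
\newcommand{\ph}{\varphi}

\begin{document}
\title{Sharp thresholds for deciding immersibility and embeddability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the pairs $m<n$ for which an algorithm can decide whether a compact smooth $m$-manifold immerses in $\R^n$: the problem is undecidable exactly when $n-m$ is even and $3m>2n$. This settles all the cases left open by Manin and Weinberger. We also show that in every codimension at least $2$, embeddability of connected smooth manifolds with nonempty boundary is decidable exactly when $3m\le 2n$. In odd codimension at least $3$, embeddability of closed smooth manifolds is undecidable whenever $3m>2n$.
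\end{abstract}
\maketitle

\section{Introduction}

By the theorem of Smale and Hirsch \cite{Hirsch}, a smooth $m$-manifold immerses in $\R^{m+c}$, where $c\ge1$, if and only if its stable normal bundle is represented by a bundle of rank $c$. Manin and Weinberger \cite{MW} asked whether this criterion can be checked by an algorithm. They showed that it can when $c$ is odd or $m<2c$, and that it cannot when $c$ is even and $m\ge4c$. The parity matters because an oriented bundle of even rank has an Euler class whose square is a Pontryagin class, and finding such a square root is a Diophantine problem.

In this paper we settle the remaining range, where $c$ is even and $2c\le m<4c$. Manin and Weinberger suspected that all these cases are undecidable. This is true for $m\ge2c+1$ and false for $m=2c$. We then show that the same threshold governs embeddings of manifolds with boundary, in codimensions of both parities.

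Undecidability has a geometric consequence. Following \cite{MW}, let $F_{m,c}(V)$ be the best bound on the bilipschitz constant and the second derivative that can be achieved by an immersion in $\R^{m+c}$, simultaneously for all immersible $m$-manifolds with sectional curvature $|K|\le1$, injectivity radius at least $1$ and volume at most $V$. As explained there, a computable upper bound for $F_{m,c}$ would reduce immersibility to a finite search. Our main theorem therefore gives:
\begin{cor}
If $c$ is even and $2\le c<m/2$, then $F_{m,c}$ has no computable upper bound.
\end{cor}

\subsection{Earlier work on embeddings}
PL embeddability of $m$-dimensional simplicial complexes in $\R^n$ is undecidable when $n\ge5$ and $n-m\in\{0,1\}$ \cite{MTW}. It is decidable in the metastable range $3m\le2n-3$ \cite{CKV}. Filakovsk\'y, Wagner and Zhechev \cite{FWZ} announced undecidability in most of the other dimensions, but Skopenkov \cite{Sko} found a gap in the argument, at the step which forces a linking number to equal $\pm1$.

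For smooth manifolds with boundary, Manin and Weinberger proved that embeddability is undecidable when $n-m$ is even and $11m\ge10n+1$. Their argument rests on the normal Euler class. This class vanishes rationally for an oriented manifold in odd codimension, and for a closed oriented submanifold of $\R^n$. Accordingly, they left open both odd codimension and closed manifolds.

\subsection{Summary of old and new results}
All input manifolds are compact. Our main result is a complete answer for immersions.
\begin{refthm}{\ref{thm:imm}}
Let $1\le m<n$.
\begin{description}
\item[$3m\le2n$] Smooth immersibility of $m$-manifolds in $\R^n$ is decidable, and so is locally flat PL immersibility.
\item[$3m>2n$] Smooth immersibility is decidable if and only if $n-m$ is odd. Locally flat PL immersibility is decidable if and only if $n-m\ne2$.
\end{description}
\end{refthm}
The new smooth cases are those of even codimension with $\frac23n\le m<\frac45n$. The new PL cases are those of codimension $2$ with $4\le m\le7$. We quote from \cite{MW} the algorithms for the smooth problem in odd codimension and for the PL problem in codimension other than $2$.

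For embeddings, we replace the ratio $\frac{10}{11}$ by the optimal ratio $\frac23$ and remove the parity hypothesis.
\begin{refthm}{\ref{thm:emb}}
Let $n-m\ge2$.
\begin{description}
\item[$3m\le2n$] Smooth embeddability in $\R^n$ of connected $m$-manifolds with nonempty boundary is decidable.
\item[$3m>2n$] The same problem is undecidable. If $n-m$ is odd, smooth embeddability of closed $m$-manifolds is undecidable as well.
\end{description}
\end{refthm}
The first half is a short deduction from known results, and the work lies in the second. For closed manifolds our answer is incomplete: we do not settle even codimension with $3m>2n$, or the borderline dimensions $2n-2\le3m\le2n$. We also do not treat embeddings in codimension $1$ or PL embeddings.

\subsection{Methods}
As in \cite{CKMVW} and \cite{MW}, we encode quadratic equations by cup products. In \cite{MW} the equations are first encoded in a $2c$-complex, and thickening this complex doubles the dimension. We instead give each homogeneous equation its own closed $2c$-manifold, and identify the variables of different equations by attaching handles along $c$-spheres. This needs only one additional dimension.

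One more piece, which we call the \emph{seed}, rules out the zero solution and bounds denominators. It is a fixed submanifold of Euclidean space with a nonzero Pontryagin class. In even codimension the unknowns are values of the Euler class. In odd codimension they are linking numbers, an idea which appears in \cite{FWZ}. We control them by using the cohomology ring of the complement, following Massey \cite{Massey} and Bo\'echat--Haefliger \cite{BH}.

When $m=2c$, a connected manifold has room for only one quadratic equation, along with some congruences. Such a problem is decidable by a theorem of Siegel \cite{Siegel}.

Section \ref{S:tools} collects the tools. The two theorems are proved in \S\ref{S:imm} and \S\ref{S:emb}, and the seeds are constructed in \S\ref{S:seeds}. We make no attempt to bound running times.

\section{Effective representation and other tools}\label{S:tools}

Unless indicated otherwise, homology has integer coefficients and cohomology has rational coefficients. A rational class is \emph{integral} if it comes from integer cohomology. The \emph{divisibility} of a nonzero integral class $v$ is the largest integer $N$ for which $v/N$ is integral. Corners are rounded without comment.

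\subsection{Computational homotopy theory}
We use the following algorithms of \v Cadek, Kr\v c\'al and Vok\v r\'inek \cite[Theorem 1.1 and \S\S3--6]{CKV}. In the statement, all complexes are finite and carry free simplicial $\Z/2$-actions, and all maps are equivariant.
\begin{prop}\label{prop:CKV}
Let $g:X\to B$ and $\psi:Y\to B$ be simplicial maps. Suppose that $Y$ and $B$ are simply connected and that the homotopy fiber $V$ of $\psi$ is $d$-connected, with $d\ge1$. Let $P_j\to B$ be the Moore--Postnikov stages of $\psi$.
\begin{enumerate}[(a)]
\item The $P_j$ can be computed. Given a lift of $g$ to $P_{j-1}$, one can compute the obstruction in $H^{j+1}_{\Z/2}(X;\pi_jV)$ to lifting it to $P_j$.
\item For $j\le2d$, one can decide whether $g$ lifts to $P_j$. If it does, a chosen lift is the zero of a fiberwise H-space structure on $g^*P_j$, which makes the vertical homotopy classes of lifts into a finitely generated abelian group. One can compute this group and a representative of any given element.
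\item If $n\ge3$ and $\dim X\le2n-3$, one can decide whether there is an equivariant map from $X$ to $S^{n-1}$ with the antipodal action.
\end{enumerate}
\end{prop}

\subsection{Diophantine equations}
By a \emph{system} we mean a list of integer quadratic forms $q_1,\dots,q_s$ in variables $x_0,\dots,x_J$. A \emph{solution} is a common zero $\mathbf a=(a_0,\dots,a_J)$ with $a_0=1$. For a positive integer $\delta$, call a system \emph{$\delta$-rigid} if each of its solutions with coordinates in $\frac1\delta\Z$ has integer coordinates.
\begin{lem}\label{lem:H10}
For each $\delta$, no algorithm decides whether a given $\delta$-rigid system has an integer solution.
\end{lem}
\begin{proof}
Hilbert's tenth problem is undecidable \cite{Mat}. Any polynomial equation can be turned into a system by introducing variables for monomials and homogenizing. To make the system $\delta$-rigid, choose $N$ with $2^{2^N}>\delta$. For each $j$, put $x_{j,0}=x_j$ and add variables $x_{j,1},\dots,x_{j,N}$ with equations $x_0x_{j,i+1}=x_{j,i}^2$. If $a_j$ is not an integer, the denominator of $a_{j,N}=a_j^{2^N}$ exceeds $\delta$.
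\end{proof}
We always write the forms as
\begin{equation}\label{eq:forms}
q_i=\sum_{h=1}^{g_i}\alpha_{ih}\beta_{ih},
\end{equation}
where $\alpha_{ih}$ and $\beta_{ih}$ are integer linear forms. By adding terms $x_j\cdot0$, we arrange that every $x_j$ occurs among the $\alpha_{1h}$.

In the other direction, there is an algorithm which decides whether a single polynomial equation of degree at most $2$, in any number of variables, has an integer solution \cite{Siegel}.

\subsection{Smooth manifolds}\label{S:model}
As in \cite[\S2.2]{MW}, a smooth manifold is given by a $C^1$ piecewise polynomial triangulation in some $\R^N$. Each of our reductions uses a finite amount of data which depends only on $m$ and $n$, and is built into the algorithm. Beyond that, it takes products, boundaries and connected sums, and attaches handles along framed spheres in prescribed homology or homotopy classes.

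Once the spheres are known to exist, these operations can be performed by exhaustive search through semialgebraic $C^1$ manifolds and maps defined over the real algebraic numbers. Whether such maps are embeddings, or exhibit one manifold as glued from others, is decidable by the Tarski--Seidenberg theorem. Homology classes are computed from triangulations \cite{BPR}, and a homotopy class is certified by exhibiting a homotopy. The search ends by semialgebraic approximation \cite{Shiota}. Our arguments apply to whichever spheres it returns.

Let $\Sigma_g$ be the connected sum of $g$ copies of $S^c\times S^c$, and let $e_h,f_h$ be the standard basis of $H_c(\Sigma_g)$. Put $\mu(\sum a_he_h+b_hf_h)=\sum a_hb_h$, taken in $\Z$ for even $c$ and in $\Z/2$ for odd $c$.
\begin{lem}\label{lem:Wall}
Let $c\ge2$, and let $v_1,\dots,v_t$ be a basis of a direct summand of $H_c(\Sigma_g)$ on which $\mu$ and the intersection form vanish. Then $\Sigma_g$ can be identified with the boundary of $\natural_g(S^c\times D^{c+1})$ so that the $v_i$ are the classes of $t$ of the belt spheres $*\times\partial D^{c+1}$.
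\end{lem}
\begin{proof}
The $v_i$ are the first vectors of $t$ mutually orthogonal hyperbolic pairs. The orthogonal complement of these pairs is even with signature zero, or has Arf invariant zero, so it is also hyperbolic. Hence an automorphism preserving $\mu$ and the intersection form takes each $v_i$ to $f_i$. Every such automorphism is induced by a diffeomorphism. See \cite{Wall63,Kreck} for $c\ge3$ and \cite{Wall64a} for $c=2$.
\end{proof}

\subsection{Handles in Euclidean space}\label{S:handles}
We recall the technique of ambient surgery, as in \cite{Hae62}. Let $L\subset\R^n$ be a closed oriented submanifold of dimension $\ell\le n-2$. Let $W$ be either $L$ itself or a compact submanifold with boundary $L$. Let $S\subset L$ be an embedded $r$-sphere with $2r+2<n$, and let $\sigma$ be a unit normal field to $L$ along $S$. When $L=\partial W$, we require $\sigma$ to be the outward normal of $W$.

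A \emph{membrane} is an embedded disk $\Delta$ with boundary $S$, which leaves $L$ in the direction $\sigma$ and whose interior misses $W$. By general position, disjoint spheres have disjoint membranes whenever their pushoffs along $\sigma$ are nullhomotopic in $\R^n\setminus W$. Along $S$ the normal bundle of $\Delta$ splits as
\[\nu_\Delta|_S=\nu(S,L)\oplus\sigma^\perp,\]
where $\sigma^\perp$ is the complement of $\sigma$ in the normal bundle of $L$. Suppose the splitting extends over $\Delta$. Then the disk bundle of the first summand is an embedded $(r+1)$-handle. We obtain an embedding of $W$ with this handle attached or, if $W=L$, of the result of surgery on $S$. To realize a prescribed framing of $\nu(S,L)$, it suffices to extend that framing to independent sections of $\nu_\Delta$. For $r=0$ this is always possible.
\begin{lem}\label{lem:frames}
\begin{enumerate}[(a)]
\item If $2r<\ell$, every framing of $\sigma^\perp$ extends to independent sections of $\nu_\Delta$.
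\item Suppose that $r$ is even, $0<r<\ell$, and $\sigma^\perp$ has rank $r$ and Euler number zero. Then every framing of $\nu(S,L)$ extends to independent sections of $\nu_\Delta$.
\end{enumerate}
\end{lem}
\begin{proof}
In (a), the obstruction lies in $\pi_r$ of an $(\ell-r-1)$-connected Stiefel manifold. In (b), it lies in $\pi_r(SO_\ell/SO_r)\cong\Z$, and its image in $\pi_{r-1}(SO_r)$ classifies $\sigma^\perp$. A generator maps to the class of $TS^r$, which has Euler number $2$.
\end{proof}

\subsection{Linking in odd codimension}\label{S:theta}
Let $k\ge2$ be even and let $M$ be a closed connected oriented $m$-manifold. Write $M^\circ$ for $M$ with an open ball removed. Suppose that $M$ or $M^\circ$ is embedded in $S^{m+k+1}$, with complement $C$ and normal sphere bundle $\pi:E\to M$ or $\pi:E\to M^\circ$. Let $\bar p$ be the normal Pontryagin class of degree $2k$, and let $\epsilon\in H^k(E)$ be the Euler class of the tangent bundle along the fibers. Suppressing $\pi^*$ from the notation, we have $\pi_!\epsilon=2$ and $\epsilon^2=\bar p$.

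For $0<i<m$, Alexander duality shows that the map
\[H^{i+k}(C;\Z)\to H^i(M;\Z),\qquad u\mapsto\pi_!(u|_E),\]
is an isomorphism. In the punctured case we use here that $H^i(M^\circ,\partial M^\circ;\Z)\cong H^i(M;\Z)\cong H^i(M^\circ;\Z)$. If all of $M$ is embedded, the map is also an isomorphism for $i=0$. Let $u_y$ be the class which maps to $y$. By the Gysin sequence, the formula
\[2u_y|_E=\epsilon y+\theta(y)\]
defines a linear operator $\theta$ of degree $k$, which takes integral classes to integral classes.

When all of $M$ is embedded, $u_1$ measures linking number with $M$, and we put $\kp=\theta(1)$. For a $k$-cycle $\zeta$ and a unit normal field $\sigma$ along it, the definition gives
\begin{equation}\label{eq:kappa}
2\lk(\sigma\zeta,M)=\langle e(\sigma^\perp)+\kp,\zeta\rangle,
\qquad
\langle\kp,\zeta\rangle=\lk(\sigma\zeta,M)+\lk((-\sigma)\zeta,M).
\end{equation}
Here $\sigma\zeta$ is the pushoff of $\zeta$ along $\sigma$. The second formula follows from the first because the antipodal map reverses the sign of $\epsilon$.

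Part (a) of the next lemma says that the image of $H^*(C)$ is a subring of $H^*(E)$, as exploited in \cite{Massey}. For $k=2$, the class $\kp$ and part (b) are due to Bo\'echat and Haefliger \cite{BH}.
\begin{lem}\label{lem:theta}
\begin{enumerate}[(a)]
\item Suppose $\theta(y)$ and $\theta(y')$ are defined and $\deg y+\deg y'+k<m$. Put $w(y,y')=y\,\theta(y')+\theta(y)\,y'$. Then
\[\theta(y)\theta(y')+\bar p\,yy'=\theta\bigl(w(y,y')\bigr).\]
\item If $m=2k$ and all of $M$ is embedded, then $\bar p=-3\kp^2$.
\end{enumerate}
\end{lem}
\begin{proof}
On $E$ we have $4u_yu_{y'}=\epsilon w+\theta(y)\theta(y')+\bar p\,yy'$, where $w=w(y,y')$. Applying $\pi_!$ shows that $4u_yu_{y'}=2u_w$, which gives (a). In (b), the class $u_1^3$ lies in $H^{3k}(C)\cong\tilde H_0(M;\Q)=0$. Hence $0=\pi_!(\epsilon+\kp)^3=2(\bar p+3\kp^2)$.
\end{proof}

\section{Immersibility}\label{S:imm}

\begin{thm}\label{thm:imm}
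Let $1\le m<n$.
\begin{enumerate}[(i)]
\item Immersibility of compact smooth $m$-manifolds in $\R^n$ is undecidable if and only if $n-m$ is even and $3m>2n$.
\item Locally flat immersibility of compact PL $m$-manifolds in $\R^n$ is undecidable if and only if $n-m=2$ and $m\ge5$.
\end{enumerate}
The undecidable cases remain undecidable for closed connected orientable manifolds.
\end{thm}
For $n\le3$ every manifold immerses. For $n\ge4$, \cite[Theorem 3.1]{MW} gives an algorithm in the smooth case when $n-m$ is odd, and in the PL case when $n-m\ne2$. So for the rest of this section $c=n-m$ is even. Note that $3m>2n$ is equivalent to $m\ge2c+1$.

\subsubsection*{The smooth case with $m\le2c$}
We may assume that $M$ is connected and is given in $\R^N$ with $N\ge m+2$. Let $B$ be the Grassmannian of oriented $m$-planes in $\R^N$. Let $Y\to B$ be the bundle of linear isometric embeddings of these planes in $\R^n$. Its fiber $V=SO_n/SO_c$ is $(c-1)$-connected. Both $Y$ and $B$ are simply connected compact semialgebraic sets, and reversal of orientation acts freely on them.

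Let $X$ be the orientation double cover of $M$. By the Smale--Hirsch theorem, $M$ immerses in $\R^n$ if and only if the Gauss map $X\to B$ lifts equivariantly to $Y$. Triangulations and simplicial approximations of this diagram are computed as in \cite[\S2.2]{MW}. We make them equivariant by working on the quotients and passing to double covers.

Use Proposition \ref{prop:CKV}(b) to decide whether there is a lift to $P_{2c-2}$. If there is none, $M$ does not immerse. Otherwise compute the group $G$ of such lifts. The obstruction to lifting one stage further is a computable function
\[o:G\to A=H^{2c}(M;\pi_{2c-1}V),\]
where the coefficients may be twisted. Since $m\le2c$, there are no later obstructions. Thus $M$ immerses if and only if $o$ has a zero.
\begin{lem}
The function $b(g,g')=o(g+g')-o(g)-o(g')+o(0)$ is biadditive.
\end{lem}
\begin{proof}
Pull $P_{2c-2}$ back to $X$ and divide by $\Z/2$. We get a fiberwise H-space $P\to M$ with $(c-1)$-connected fibers, and $G$ is its group of sections. We have $o(g)=g^*\kappa$, where $\kappa\in H^{2c}(P;\pi_{2c-1}V)$ is the $k$-invariant.

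Let $P^3$ be the fiberwise cube of $P$. For $i=1,2,3$, let $r_i:P^3\to P^3$ replace the $i$th coordinate by zero, and let $A_i$ be its image. The $r_i$ are commuting retractions. Consequently $(1-r_1^*)(1-r_2^*)(1-r_3^*)$ projects the cohomology of $P^3$, with coefficients in $\pi_{2c-1}V$, onto a summand isomorphic to the cohomology of the pair $(P^3,A_1\cup A_2\cup A_3)$. Fiberwise, this pair has the homology of a smash product of three $(c-1)$-connected spaces. By the Serre spectral sequence, its cohomology vanishes below degree $3c$.

Apply this projection to the pullback of $\kappa$ under the sum map $P^3\to P$, and evaluate on a triple of sections. The result is
\[\sum_{I\subset\{1,2,3\}}(-1)^{|I|}\,o\Bigl(\sum_{i\in I}g_i\Bigr)=0,\]
which is equivalent to the assertion.
\end{proof}
If $g_1,\dots,g_J$ generate $G$, it follows that for all integers $t_i$,
\[o\Bigl(\sum t_ig_i\Bigr)=o(0)+\sum_it_i\bigl(o(g_i)-o(0)\bigr)+\sum_i\binom{t_i}2b(g_i,g_i)+\sum_{i<j}t_it_j\,b(g_i,g_j).\]
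We can compute all the coefficients from finitely many values of $o$.

The group $A$ is zero unless $M$ is closed and $m=2c$. In that case, by Poincar\'e duality, $A$ is a quotient of $\pi_{2c-1}(SO_{3c}/SO_c)$. This group has rank at most $1$, because $\pi_{2c-1}(SO_{3c})\cong\Z$ and $\pi_{2c-2}(SO_c)$ is finite. So $o=0$ amounts to at most one quadratic equation over $\Z$, together with an equation in a finite group, say of order $e$. The latter depends only on the $t_i$ modulo $2e$. For each residue vector $\mathbf t_0$ satisfying it, substitute $\mathbf t=\mathbf t_0+2e\mathbf t'$ in the quadratic equation and apply Siegel's algorithm. This decides whether $M$ immerses.

\subsubsection*{The smooth case with $m\ge2c+1$}
Here $\bar p$ is the normal Pontryagin class of degree $2c$. We use \S\ref{S:theta} with $k=c$, and the following seed, constructed in \S\ref{S:seeds}.
\begin{prop}\label{prop:evenseed}
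For each even $c\ge2$ there are a closed $(c-1)$-connected oriented manifold $N_0^{2c}\subset\R^{3c+1}$, a unit normal field $\sigma_0$ on it, and a class $\eta\in H^c(N_0)$ such that
\[e(\sigma_0^\perp)=\eta-\kp,\qquad\eta\kp=0,\qquad\eta^2=-4\kp^2\ne0.\]
Moreover, $N_0\#(-N_0)$ is diffeomorphic to some $\Sigma_g$.
\end{prop}
The next construction will serve for both immersions and embeddings.
\begin{prop}\label{prop:W}
Fix an even $c\ge2$. From a system one can compute a connected oriented $(2c+1)$-manifold $W$ with nonempty boundary such that:
\begin{enumerate}[(a)]
\item if the system has an integer solution, then $W$ embeds in $\R^{3c+1}$;
\item if $\bar p(W)$ is the square of an integral class, then the system has a solution in $\frac12\Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Write the system as in \eqref{eq:forms}, and put $N_i=\Sigma_{g_i}$ for $1\le i\le s$. For $\mathbf a\in\Q^{J+1}$, let $L_i(\mathbf a)\in H^c(N_i)$ take the value $\alpha_{ih}(\mathbf a)$ on $e_h$ and $\beta_{ih}(\mathbf a)$ on $f_h$. Then $\langle L_i(\mathbf a)^2,[N_i]\rangle=2q_i(\mathbf a)$. Consider the subspace
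\[\mathcal A=\bigl\{(t\kp+a_0\eta,\,2L_1(\mathbf a),\dots,2L_s(\mathbf a)):t\in\Q,\ \mathbf a\in\Q^{J+1}\bigr\}\subset\bigoplus_{i=0}^sH^c(N_i).\]
Its annihilator $K$ is a direct summand of the free abelian group $H=\bigoplus_{i=0}^sH_c(N_i)$.

Start with $\bigsqcup_{i=0}^sN_i\times[-1,1]$. Attach $2s+1$ one-handles, compatibly with orientations, so that the boundary becomes connected. Call the result $W_1$. Its boundary is the connected sum of all the $N_i$ and $-N_i$, and so is some $\Sigma_g$. We have $H_c(\partial W_1)=H\oplus H$, with opposite intersection forms on the two summands. The elements $(\gamma,\gamma)$ with $\gamma\in K$ therefore form a direct summand on which the form, and hence $\mu$, vanishes. By Lemma \ref{lem:Wall}, a basis of this summand is represented by disjoint framed $c$-spheres. Attach $(c+1)$-handles along these spheres to obtain $W$. Note that $(\gamma,\gamma)$ maps to $2\gamma$ in $H_c(W_1)=H$.

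\textbf{Part (b).} Suppose $\bar p(W)=e^2$ with $e$ integral. The restriction of $e$ to $\bigsqcup N_i$ vanishes on $2K$. It is therefore the element of $\mathcal A$ given by some $t$ and $\mathbf a$. Integrality on $N_1$ shows that $2a_j\in\Z$ for all $j$. For $i\ge1$ the manifold $N_i$ is stably parallelizable, so $q_i(\mathbf a)=0$. On $N_0$, Lemma \ref{lem:theta}(b) gives
\[(t^2-4a_0^2)\kp^2=\bar p=-3\kp^2.\]
Thus $t^2$ is an integer, and hence so is $t$. Now $(2a_0-t)(2a_0+t)=3$ forces $a_0=\pm1$. So one of $\pm\mathbf a$ is a solution.

\textbf{Part (a).} Let $\mathbf a$ be an integer solution. For $i\ge1$, embed $N_i$ as a standard hypersurface in $\R^{2c+1}\subset\R^{3c+1}$. Its normal bundle is trivial, and its class $\kp$ is zero by \eqref{eq:kappa}. Place $N_0,\dots,N_s$ in disjoint balls.

For $i\ge1$, consider the map from the $c$-skeleton of $N_i$ to $S^c$ with degrees $\alpha_{ih}(\mathbf a)$ and $\beta_{ih}(\mathbf a)$. The obstruction to extending it over $N_i$ is the multiple $q_i(\mathbf a)[\iota,\iota]$ of the Whitehead square, which is zero. An extension is a unit normal field $\sigma_i$ with $e(\sigma_i^\perp)=2L_i(\mathbf a)$. Thicken each $N_i$, including $N_0$, along $\sigma_i$, and add the one-handles. This embeds $W_1$ in $\R^{3c+1}$ with normal Euler class
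\[(\eta-\kp,\,2L_1(\mathbf a),\dots,2L_s(\mathbf a))\in\mathcal A.\]
In particular the normal bundle of $W_1$ has Euler number zero on each attaching sphere.

Since $W_1$ has a $2c$-dimensional spine, its complement is $(c-1)$-connected. By the Hurewicz theorem and Alexander duality, a $c$-sphere in the complement is nullhomotopic if its linking numbers with $N_0,\dots,N_s$ vanish. Consider the outward pushoff of the attaching sphere in the class $(\gamma,\gamma)$. By \eqref{eq:kappa}, its linking number with $N_i$ is zero for $i\ge1$. Its linking number with $N_0$ is the value of $(\kp,0,\dots,0)$ on $\gamma$. This is also zero, since $(\kp,0,\dots,0)\in\mathcal A$.

As $2c+2<3c+1$, the attaching spheres have disjoint membranes. Their framings extend by Lemma \ref{lem:frames}(b). Hence the embedding extends to $W$.
\end{proof}

Now let $m\ge2c+1$. Given a $2$-rigid system, form $W$ and the closed connected oriented $m$-manifold
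\[M=\partial(W\times D^{m-2c}).\]
It contains a copy of $W$ with trivial normal bundle, and its stable normal bundle is pulled back from $W$. If the system has an integer solution, this bundle has a representative of rank $c$, so $M$ immerses in $\R^{m+c}$. Conversely, if $M$ immerses, then $\bar p(M)$ is the square of the normal Euler class. Restricting to $W$ gives a solution in $\frac12\Z$, which is an integer solution by rigidity. Lemma \ref{lem:H10} completes the proof of (i).

\subsubsection*{PL immersions in codimension 2}
A PL manifold has a locally flat immersion in codimension $2$ if and only if one of its smoothings immerses smoothly in codimension $2$ \cite[proof of Theorem 3.1]{MW}. Rational Pontryagin classes do not depend on the smoothing. So for $m\ge5$ the manifold $M$ above has a locally flat immersion exactly when the system has an integer solution.

For $m\le4$, every PL manifold has a smoothing, unique up to diffeomorphism. We find it by enumerating $C^1$ triangulated manifolds and isomorphisms between their subdivisions and subdivisions of the input. Then we apply the smooth algorithm. This proves (ii), and with it Theorem \ref{thm:imm}. \qed

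\section{Applications to embeddings}\label{S:emb}

\begin{thm}\label{thm:emb}
Let $m\ge1$ and $c=n-m\ge2$.
\begin{enumerate}[(i)]
\item Smooth embeddability in $\R^n$ of compact connected $m$-manifolds with nonempty boundary is decidable if and only if $3m\le2n$.
\item If $c$ is odd and $3m>2n$, smooth embeddability in $\R^n$ of closed connected orientable $m$-manifolds is undecidable.
\end{enumerate}
\end{thm}

\subsection{The decidable range}
Suppose that $m\le2c$ and that $M$ is connected with nonempty boundary. We claim that $M$ embeds if and only if there is an equivariant map $g$ from the complement of the diagonal in $M\times M$ to $S^{n-1}$. Criteria of this kind go back to Haefliger \cite{Hae63}; see also \cite{Sko02}. Necessity is clear. We deduce sufficiency from embedding calculus, replacing $M$ by its interior.

There is a proper Morse function on $M$ with all indices at most $q=m-1<n-2$. By \cite[Corollary 2.5]{GW}, which rests on \cite{GK}, the map from the space of embeddings to its second Taylor approximation is $(2n-3q-3)$-connected. Since $2n-3q-3=2n-3m\ge0$, it is surjective on components. By \cite[Corollary 4.3]{GW}, the second approximation is nonempty provided there is a smooth antisymmetric map $M\times M\to\R^n$ which vanishes only on the diagonal and has injective derivative in the directions normal to it.

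To find such a map, restrict $g$ to the boundary of a tubular neighborhood of the diagonal. This gives a section of a bundle over $M$ whose fiber is the space of odd maps $S^{m-1}\to S^{n-1}$. The inclusion of the linear isometric embeddings in that space is $(2c-1)$-connected \cite[Lemma 1.1]{HH}, and $M$ has homotopy dimension at most $2c-1$. So we can deform $g$ to be smooth and, near the diagonal, to be given by a linear isometric embedding applied to the normal direction. Multiply it by a positive symmetric smooth function which, near the diagonal, equals the distance to the diagonal. The product extends by zero to the required map.

The complement of the diagonal is equivariantly homotopy equivalent to the simplicial deleted product, which has dimension $2m\le2n-4$ or less. So Proposition \ref{prop:CKV}(c) decides whether $g$ exists.

\subsection{Undecidability in even codimension}
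Let $c$ be even and $m\ge2c+1$. Given a $2$-rigid system, take $W$ from Proposition \ref{prop:W}. If the system has an integer solution, then $W\times D^{m-2c-1}$ embeds in $\R^{m+c}$. If it has none, this manifold does not even immerse. Now apply Lemma \ref{lem:H10}.

\subsection{Undecidability in odd codimension}
Let $c=k+1\ge3$ be odd, and let $l=m-2c\ge1$. Here $\bar p$ has degree $2k$. Fix a closed oriented surface $F$ of genus $3$, with fundamental cohomology class $\omega$. The following seed is constructed in \S\ref{S:seeds}.
\begin{prop}\label{prop:oddseed}
There are a closed connected oriented manifold $Z^{2c}\subset\R^{3c}$ and a map $Z\to F$, inducing an isomorphism on $H_1$, such that:
\begin{enumerate}[(a)]
\item the integer $\delta=|\langle\bar p\,\omega,[Z]\rangle|$ is nonzero;
\item $\dim H^2(Z)\le2$, and $H^1(Z)\cdot H^i(Z)=0$ for $2\le i\le c$;
\item every class in $H_c(Z)$ is represented by a map from $S^c$ over which $TZ$ is stably trivial.
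\end{enumerate}
\end{prop}
With Lemma \ref{lem:H10}, the next proposition gives undecidability both for the closed manifolds $M$ and for the punctured manifolds $M^\circ$. It therefore finishes the proof of Theorem \ref{thm:emb}.
\begin{prop}\label{prop:M}
From a system one can compute a closed connected oriented $m$-manifold $M$ such that:
\begin{enumerate}[(a)]
\item if the system has an integer solution, then $M$ embeds in $\R^n$;
\item if $M^\circ$ embeds in $\R^n$, then the system has a solution in $\frac1\delta\Z$.
\end{enumerate}
\end{prop}
The proof takes up the rest of the section.

\subsubsection*{Skew-symmetric equations}
Cup products in degree $c$ are now skew-symmetric, so we first rewrite the system; compare \cite[\S2]{CKMVW}. Choose spheres $\gamma_1,\dots,\gamma_R$ as in Proposition \ref{prop:oddseed}(c) which form a basis of $H_c(Z)$ modulo torsion. Let $\Lambda$ be the free abelian group on the symbols $x_j\gamma_\rho$. For an integer linear form $\alpha$, define $\alpha\gamma_\rho\in\Lambda$ by linearity. Let $T_1,\dots,T_S\in\bigwedge^2\Lambda$ be the list of all the elements
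\begin{equation}\label{eq:tensors}
x_j\gamma_\rho\wedge x_0\gamma_\tau-x_0\gamma_\rho\wedge x_j\gamma_\tau
\qquad\text{and}\qquad
\sum_h\alpha_{ih}\gamma_\rho\wedge\beta_{ih}\gamma_\tau.
\end{equation}
We say that a homomorphism $\ph$ defined on $\Lambda$ \emph{kills} $T_i$ if $(\bigwedge^2\ph)(T_i)=0$.
\begin{lem}\label{lem:skew}
\begin{enumerate}[(a)]
\item If $\mathbf a$ is an integer solution, the map $\Lambda\to H_c(Z)$ given by $x_j\gamma_\rho\mapsto a_j\gamma_\rho$ kills every $T_i$.
\item Suppose $\ph:\Lambda\to\Q^2$ kills every $T_i$, and the vectors $\ph(x_0\gamma_\rho)$ span $\Q^2$. Then there is a rational solution $\mathbf a$ with $\ph(x_j\gamma_\rho)=a_j\ph(x_0\gamma_\rho)$ for all $j$ and $\rho$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (a) follows by substitution. For (b), fix $j$ and put $b_\rho=\ph(x_0\gamma_\rho)$ and $b'_\rho=\ph(x_j\gamma_\rho)$. We may assume that $b_1,b_2$ is a basis. The first family in \eqref{eq:tensors} gives $b'_\rho\wedge b_\tau=b_\rho\wedge b'_\tau$. Taking $\rho=\tau$ shows that $b'_1$ and $b'_2$ are multiples of $b_1$ and $b_2$, respectively. Taking $(\rho,\tau)=(1,2)$ shows that the two factors agree; call their value $a_j$. Then $(b'_\rho-a_jb_\rho)\wedge b_\tau=0$ for $\tau=1,2$, so $b'_\rho=a_jb_\rho$ for all $\rho$. Clearly $a_0=1$, and the second family gives $q_i(\mathbf a)\,b_1\wedge b_2=0$.
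\end{proof}

\subsubsection*{The manifold}
Let $\Gamma=S^l$ if $l\ne k$, and $\Gamma=S^1\times S^{k-1}$ if $l=k$. Embed $\Gamma$ in $\R^n$ with trivial normal bundle. This gives a fixed embedding
\[M_0=Z\times\Gamma\subset\R^{3c}\times\Gamma\subset\R^n.\]
Its class $\kp$ is nonzero, since otherwise Lemma \ref{lem:theta}(a) with $y=y'=1$ would give $\bar p=0$. Fix $\zeta\in H_k(M_0)$ with $d=\langle\kp,\zeta\rangle>0$.

Write $2T_i=\sum_hA_{ih}\wedge B_{ih}$ by listing the terms of \eqref{eq:tensors} twice. Let $N_i$ be a connected sum of copies of $S^c\times S^c$, one for each term in this doubled list, with basis $e_{ih},f_{ih}$. Put
\[M_i=N_i\times S^l,\qquad M'=M_0\#M_1\#\cdots\#M_S.\]
The sums are taken away from the \emph{slices} $Z=Z\times*$ and $N_i=N_i\times*$. Let $G\subset H_c(M')$ be the free abelian subgroup with basis consisting of all the $\gamma_\rho$, $e_{ih}$ and $f_{ih}$. Let $K$ be the kernel of the surjection
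\[G\to\Lambda,\qquad\gamma_\rho\mapsto x_0\gamma_\rho,\quad e_{ih}\mapsto A_{ih},\quad f_{ih}\mapsto B_{ih}.\]

Let $P$ be the oriented frame bundle of $TM'\oplus\R$. An oriented embedding $S^c\times D^{m-c}\to M'$ defines a map $S^c\to P$, by means of the standard trivialization of $TS^c\oplus\R$. Since $m-c>c$, any finite list of elements of $\pi_c(P)$ is represented in this way by disjoint framed spheres. Each basis sphere of $G$ lifts to $P$, and a choice of lifts defines a homomorphism $G\to\pi_c(P)$. For each element of a basis of $K$, with image $\beta\in\pi_c(P)$, perform surgery on a framed sphere representing $4d\beta$. The result is $M$.

\subsubsection*{From a solution to an embedding}
Let $\mathbf a$ be an integer solution, and let $C_0=\R^n\setminus M_0$. The group $H_c(C_0)\cong H^{m-1}(M_0;\Z)\cong H_1(M_0)$ is free abelian. Its elements are determined by their linking numbers with hypersurfaces in $M_0$. Since $c$ is odd, every $c$-sphere in $M_0$ lifts to the normal sphere bundle and so can be pushed into $C_0$. Two lifts differ by an element of $\pi_c(S^{c-1})$, so the homology class of the pushoff is well defined. Let $\ell_\rho\in H_c(C_0)$ be this class for $\gamma_\rho$. Define $\lambda:G\to\Lambda\to H_c(C_0)$ by $x_j\gamma_\rho\mapsto a_j\ell_\rho$.

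Fix $i\ge1$. The coordinates of $\lambda$ restrict to classes in $H^c(N_i;\Z)$. By Lemma \ref{lem:skew}(a), their pairwise cup products vanish. Take the smallest direct summand of $H_c(N_i)$ containing their Poincar\'e duals. The intersection form vanishes on it. So does $\mu$, because each of its elements has the same coordinates in the two halves of $N_i$. By Lemma \ref{lem:Wall}, we can write $N_i=\partial H_i$, where $H_i$ is a boundary connected sum of copies of $S^c\times D^{c+1}$, so that $\lambda|_{H_c(N_i)}$ factors through a map $H_c(H_i)\to H_c(C_0)$.

The space $C_0$ is $(c-2)$-connected, so all of $H_c(C_0)$ is spherical. Embedded $c$-spheres in $\R^n$ have trivial normal bundles. We can therefore embed the manifolds $H_i\times D^{n-2c-1}$ disjointly in $C_0$, inducing the given maps on $H_c$. As $n-2c-1\ge l+1$, this embeds each $M_i=\partial H_i\times S^l$. Joining the pieces by tubes gives an embedding of $M'$. Let $C$ be its complement. We record two facts.

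First, \emph{a sphere coming from $K$ has nullhomologous pushoff in $C$.} As before, it suffices to check linking numbers with generators of $H_{m-1}(M')$. These are the hypersurfaces in $M_0$ and, if $l=1$, the manifolds $N_i\times*'$ with $*'\ne*$. On $G$, linking with the former is given by $\lambda$, which vanishes on $K$. Linking with $N_i\times*'$ is zero, since it bounds $H_i\times*'$, which misses all the slices.

Second, \emph{the kernel of $\pi_c(C)\to H_c(C)$ is annihilated by $2d$.} The space $C$ is $(k-1)$-connected, and $\pi_k(C)\cong\Z$ is generated by a meridian. Whitehead's exact sequence \cite{Whitehead} reads
\[H_{k+2}(C)\to\pi_{k+1}(S^k)\to\pi_{k+1}(C)\to H_{k+1}(C).\]
For $k>2$ the second group has order $2$. For $k=2$ it is $\Z$, and the first map is evaluation of $u_1^2$. Since $\pi_!(u_1^2|_E)=\kp$, the image contains $\langle\kp(M'),\zeta\rangle$. This number equals $d$ by \eqref{eq:kappa}, because each $M_i$ with $i\ge1$ bounds $H_i\times S^l$ in $C_0$.

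We can now perform the surgeries in $\R^n$. Let $P'\to P$ be the bundle obtained by also choosing an oriented frame $\sigma_1,\dots,\sigma_c$ of the normal bundle of $M'$. It is pulled back from $SO_{n+1}\to SO_{n+1}/SO_c$. Let $\beta$ come from a basis element of $K$. Since $\pi_c(SO_{n+1}/SO_c)\cong\Z/2$, the class $2\beta$ has a lift $\beta'\in\pi_c(P')$ with trivial image in $\pi_c(SO_{n+1})$. Pushing off along $\sigma_1$ defines a map $P'\to C$. By the two facts above, this map kills $2d\beta'$.

By homotopy lifting, the framed sphere representing $4d\beta$ thus carries a normal frame $\sigma_1,\dots,\sigma_c$ with two properties: its pushoff along $\sigma_1$ is nullhomotopic in $C$, and the total frame $S^c\to SO_{n+1}$ is nullhomotopic. Choose a membrane $\Delta$ in the direction $\sigma_1$. Rotate the total frame through a right angle in the plane spanned by $\sigma_1$ and the added copy of $\R$. This turns the standard frame of $TS^c\oplus\R$ into one which extends over $T\Delta$. Hence the framing of $\nu_\Delta|_{S^c}$ formed by the surgery framing and $\sigma_2,\dots,\sigma_c$ extends stably over $\Delta$. Since $\nu_\Delta$ has rank $m-1\ge c+2$, it extends without stabilization. By \S\ref{S:handles}, $M$ embeds in $\R^n$. This proves Proposition \ref{prop:M}(a).

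\subsubsection*{From an embedding to a solution}
Suppose $M^\circ$ embeds, and let $\theta$ be the resulting operator. We first transfer Lemma \ref{lem:theta}(a) from $M$ to $M'$. Let $V$ be the trace of the surgeries. It is obtained from $M'$ by attaching $(c+1)$-cells along classes which are linearly independent in $H_c(M';\Q)$, and from $M$ by attaching $(m-c)$-cells. This has three consequences.
\begin{enumerate}[(1)]
\item The map $H^i(V;\Z)\to H^i(M;\Z)$ is an isomorphism for $i\le c$. Only surjectivity for $i=c$ and $m=2c+1$ needs comment. There, the map $H^{c+1}(V,M;\Z)\to H^{c+1}(V;\Z)$ is injective, because its composite with restriction to $M'$ is Poincar\'e dual to the injection $H_{c+1}(V,M')\to H_c(M')$.
\item The map $H^{c+1}(V;\Z)\to H^{c+1}(M';\Z)$ is onto, with finite kernel.
\item If $m\ne3c$, every $2c$-cycle of $M'$ is homologous in $V$ to a cycle of $M$. If $m=3c$, this holds for cycles having intersection number zero with the surgery spheres. The slices are such cycles, since they carry $G$ and can be pushed off themselves.
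\end{enumerate}

Let $y,y'\in H^1(M_0)\subset H^1(M')=H^1(V)$ be integral. By (1), we may regard $\theta(y)$, $\theta(y')$ and $w(y,y')$ as integral classes on $V$, and restrict them to $M'$. Both $\theta(y)$ and $\theta(y')$ vanish on $4dK$, and hence on $K$. By (2), (3) and Lemma \ref{lem:theta}(a), the following holds for each cycle $z$ as in (3) and each integer $N\ge0$:
\begin{equation}\label{eq:div}
\begin{gathered}
\text{if $w(y,y')|_{M'}$ is $N$ times an integral class,}\\
\text{then }\langle\theta(y)\theta(y')+\bar p\,yy',z\rangle\in N\Z.
\end{gathered}
\end{equation}
The class $w(y,y')|_{M'}$ lies in the summand $H^{c+1}(M_0)$. From now on $w$ denotes this restriction, which we compute in $H^*(Z)\otimes H^*(\Gamma)$. Let $v(y)\in H^c(Z)$ be the restriction of $\theta(y)$ to $Z$.

\begin{lem}
There are $y,y'\in H^1(F;\Z)$ such that $w(y,y')=0$, the classes $v(y)$ and $v(y')$ are linearly independent, and the divisibility of $v(y)$ divides $\delta$.
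\end{lem}
\begin{proof}
For $y\in H^1(F)$, Proposition \ref{prop:oddseed}(b) shows that
\begin{equation}\label{eq:prod}
y\cdot H^c(M_0)\subset\bigl(y\otimes H^c(\Gamma)\bigr)\oplus\bigl(\omega\otimes H^k(\Gamma)\bigr).
\end{equation}

Suppose first that $l\ne k$, so that $\Gamma=S^l$. We find $y,y'$ with $yy'=\omega$ and $w(y,y')=0$. If $l\ne c$, any pair with $yy'=\omega$ works, by \eqref{eq:prod}. If $l=c$, the value of $\theta(y)$ on $*\times S^c$ is a linear functional of $y$. Since $F$ has genus at least $2$, its kernel in $H^1(F;\Z)$ contains a pair with $yy'=\omega$, and this pair has $w(y,y')=0$. In both cases \eqref{eq:div}, with $N=0$ and $z=[Z]$, gives $\langle v(y)v(y'),[Z]\rangle=\pm\delta$. As the pairing is skew-symmetric, the remaining assertions follow.

Now suppose that $l=k$, so that $\Gamma=S^1\times S^{k-1}$ and $m=3c-1$. Let $t\in H^1(\Gamma)$ come from the generator of the first factor, and let $\omega_\Gamma$ be the top class. The product $t\cdot H^i(\Gamma)$ vanishes unless $i=0$ or $i=k-1$. Together with \eqref{eq:prod}, this gives
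\[w(y,t)=v(y)\otimes t+\chi(y)\otimes\omega_\Gamma\]
for a linear map $\chi:H^1(F;\Z)\to H^2(Z)$. Its kernel $U$ is a direct summand of rank at least $4$.

Let $y\in U$ be primitive, and choose an integral $y''$ with $yy''=\omega$. Let $z$ be the $2c$-cycle in $Z\times S^1$ which is Poincar\'e dual to $y''$. By Proposition \ref{prop:oddseed}(b), we have $y''\cdot H^c(Z\times S^1)=0$, so $\theta(y)\theta(t)$ vanishes on $z$. On the other hand, $\langle\bar p\,yt,z\rangle=\pm\delta$. Since $w(y,t)=v(y)\otimes t$, it follows from \eqref{eq:div} that $v(y)\ne0$ and that its divisibility divides $\delta$. In particular $v$ is injective on $U$.

Finally, fix a primitive $y\in U$. By \eqref{eq:prod}, the map $y'\mapsto w(y,y')$ on $U$ takes values in the line spanned by $\omega\otimes\omega_\Gamma$. Its kernel has rank at least $3$, so it contains an element $y'$ independent of $y$.
\end{proof}

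Take $y$ and $y'$ from the lemma. The pair $(\theta(y),\theta(y'))$ defines a map $G\to\Z^2$ which vanishes on $K$, and hence a map $\ph:\Lambda\to\Z^2$. Applying \eqref{eq:div} with $N=0$ and $z=[N_i]$ shows that $\ph$ kills $2T_i$, and hence $T_i$. The vectors $\ph(x_0\gamma_\rho)$ span $\Q^2$, because $v(y)$ and $v(y')$ are independent. By Lemma \ref{lem:skew}(b), there is a rational solution $\mathbf a$ with $a_j\langle v(y),\gamma_\rho\rangle\in\Z$ for all $j$ and $\rho$. The greatest common divisor of the integers $\langle v(y),\gamma_\rho\rangle$ divides $\delta$. So $\delta a_j\in\Z$ for every $j$. This proves Proposition \ref{prop:M}(b), and with it Theorem \ref{thm:emb}. \qed

\section{Constructing the seeds}\label{S:seeds}

In this section we prove Propositions \ref{prop:evenseed} and \ref{prop:oddseed}. Each seed comes from the Pontryagin--Thom construction, followed by ambient surgery. The seeds depend only on $c$, so these arguments need not be effective.

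Let $k\ge2$ be even. The class $p_{k/2}$ is a polynomial generator of $H^*(BSO_{k+1})$. Hence there is an oriented bundle $\xi$ of rank $k+1$ over $S^{2k}$ with $\bar p:=p_{k/2}(\xi)\ne0$. Trivialize it away from a point $\infty$ other than the basepoint. Let $X$ be either $S^{2k}$ or $(F\times S^{2k})\vee S^k$. Pull $\xi$ back along the projection $X\to S^{2k}$, and let $X_0$ be the preimage of $S^{2k}\setminus\{\infty\}$.

\subsubsection*{Framed surgery}
A \emph{$\xi$-manifold} is a closed submanifold $Z$ of a sphere, of codimension $k+1$, with a map $f:Z\to X$ and an isomorphism of its normal bundle with $f^*\xi$. We take $\infty$ to be a regular value of the composite $Z\to S^{2k}$. The open set $Z_0=f^{-1}(X_0)$ is framed. Pushing off along the first frame vector defines a map $\sigma:Z_0\to C$, where $C$ is the complement of $Z$.

Let $r\le k$ and $2r<\dim Z$. Since $r+1<2k$, general position shows that any element of $\pi_{r+1}(f)$ is represented by an embedded sphere $S^r\subset Z_0$ and an extension $\bar f:Z_0\cup D^{r+1}\to X_0$. Suppose $\sigma|_{S^r}$ is nullhomotopic. This always holds for $r<k$, since $C$ is $(k-1)$-connected. Choose a membrane $\Delta$, and extend the remaining frame vectors over it by Lemma \ref{lem:frames}(a). We obtain an embedded handle, and a surgered manifold $Z'$. The new part of $Z'$ is framed by the outward normal of the handle and the extended vectors, and it maps to $X_0$ through $\bar f$. Thus $Z'$ is a $\xi$-manifold which is bordant to $Z$ over $X$. This is Haefliger's framed surgery \cite{Hae62}.

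If $2j\le\dim Z$, then finitely many surgeries on elements of $\pi_{r+1}(f)$, for $r=0,\dots,j-1$ in turn, make $f$ $j$-connected \cite[Theorem 1.2]{WallBk}.

\subsubsection*{The seed in even codimension}
\begin{proof}[Proof of Proposition \ref{prop:evenseed}]
Take $k=c$ and $X=S^{2c}$. The Thom space of $\xi$ is $S^{c+1}\cup e^{3c+1}$. Since $\pi_{3c}(S^{c+1})$ is finite, some map from $S^{3c+1}$ to the Thom space has nonzero degree on the top cell. Transversality gives a $\xi$-manifold $N^{2c}$ with $\langle\bar p,[N]\rangle\ne0$. By framed surgery we make $N$ $(c-1)$-connected. Then $N^\circ$ is homotopy equivalent to a wedge of $c$-spheres, and its normal bundle is trivial.

A unit normal field on $N^\circ$ is thus a map $N^\circ\to S^c$. Changing its degree on a basis sphere by $1$ changes the linking number of the pushoff with $N$ by $\pm1$. So we can choose a field $\sigma$ for which all these linking numbers vanish. By \eqref{eq:kappa}, $e(\sigma^\perp)=-\kp$.

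The obstruction to extending $\sigma$ over $N$ lies in $\pi_{2c-1}(S^c)$. Under ambient connected sum of manifolds lying in disjoint balls, these obstructions add, and so do the classes $\kp$. The Whitehead square $[\iota,\iota]$ generates a subgroup of finite index in $\pi_{2c-1}(S^c)$. After replacing $N$ by a sum of several copies, we may therefore assume that the obstruction is $-t[\iota,\iota]$ for an integer $t$.

Now add a standard $S^c\times S^c$, with a normal field of degrees $1$ and $t$ on the two factors. This summand has $\kp=0$ and obstruction $t[\iota,\iota]$. On the sum $N_0$ we get a global unit normal field $\sigma_0$ with $e(\sigma_0^\perp)=\eta-\kp$, where $\eta$ is supported on the last summand. In particular $\eta\kp=0$. By Lemma \ref{lem:theta}(b),
\[\eta^2+\kp^2=e(\sigma_0^\perp)^2=\bar p=-3\kp^2\ne0,\]
so $\eta^2=-4\kp^2\ne0$.

It remains to identify $N_0\#(-N_0)=\partial(N_0^\circ\times[0,1])$. If $c\ge4$, then $N_0^\circ\times[0,1]$ is a stably parallelizable $(2c+1)$-manifold built from a ball and $c$-handles. It is therefore a boundary connected sum of copies of $S^c\times D^{c+1}$, and its boundary is some $\Sigma_g$. If $c=2$, then $N_0\#(-N_0)$ is simply connected, with even intersection form of signature zero. By \cite{Wall64b}, it becomes some $\Sigma_g$ after adding enough copies of $S^2\times S^2$. We add standard copies to $N_0$, with constant normal fields, which preserves all the other properties.
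\end{proof}

\subsubsection*{The seed in odd codimension}
\begin{proof}[Proof of Proposition \ref{prop:oddseed}]
Take $k=c-1$ and $X=(F\times S^{2k})\vee S^k$. Let $x\in H^k(X;\Z)$ be the class of the last sphere. We will need surgery on $k$-spheres, which is obstructed by linking with $Z$. The purpose of $x$ is to record these linking numbers.

The sphere bundle of $\xi$ over $S^{2k}$ has a unique class $\epsilon_0$ in integer cohomology of degree $k$ with $\pi_!\epsilon_0=1$. It satisfies $2\epsilon_0=\epsilon$. Pull it back to the sphere bundle $E_\xi$ over $X$. Let $Y$ be the union of the disk bundle of $\xi$ over $X$ with the mapping cylinder of
\[\epsilon_0+x:E_\xi\to K(\Z,k).\]
Then $Y$ is simply connected, and $Y/K(\Z,k)$ is the Thom space of $\xi$. Let $\Phi$ be the Thom class and $\iota$ the fundamental class of $K(\Z,k)$. In the rational cohomology sequence of the pair, the coboundary of $\iota^j$ is $\Phi\cdot\pi_!(\epsilon_0+x)^j$, up to sign. This equals
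\[\Phi,\qquad2\Phi x,\qquad\tfrac14\Phi\bar p\]
for $j=1,2,3$, respectively, and it vanishes for $j\ge4$. We conclude that:
\begin{itemize}
\item $\tilde H^i(Y)=0$ for $i\le c$;
\item every class of positive degree less than $4k$ comes from the Thom space, so the product of any two such classes is zero, because $\Phi^2=0$;
\item the class $\Omega=\Phi\,\bar p\,\omega$ is nonzero in $H^{3c}(Y)$.
\end{itemize}

We claim that $\Omega$ is nonzero on $\pi_{3c}(Y)$. If not, it is represented by a decomposable cocycle in the minimal model of $Y$ \cite{FHT}. All generators of this model have degree at least $c+1$. So the cocycle is a linear combination of products of two generators, each of degree at most $2c-1$. Such generators are closed, since there are no nonzero decomposables below degree $2c+2$. As $2c-1<4k$, their products vanish in cohomology. This contradicts $\Omega\ne0$.

Choose a map $S^{3c}\to Y$ on which $\Omega$ is nonzero, and make it transverse to the zero section. We obtain a $\xi$-manifold $Z^{2c}$ with $\langle\bar p\,\omega,[Z]\rangle\ne0$. The complement of a tubular neighborhood of $Z$ maps to the mapping cylinder, so the class $\epsilon_0+f^*x$ extends over it. The extension takes the value $1$ on every meridian, and is therefore the class $u\in H^k(C;\Z)$ which measures linking with $Z$. Since $\sigma^*\epsilon_0$ is pulled back from the contractible space $S^{2k}\setminus\{\infty\}$, we get
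\begin{equation}\label{eq:link}
\sigma^*u=f^*x\quad\text{in }H^k(Z_0;\Z).
\end{equation}

We now make $f$ $c$-connected by framed surgeries with $r\le k$, preserving \eqref{eq:link}. By the time we reach $r=k$, the manifold $Z$ is connected, so $\pi_k(C)\cong\Z$ is detected by $u$. Then \eqref{eq:link} shows that a $k$-sphere which is nullhomotopic in $X$ has nullhomotopic pushoff. So membranes exist at every step.

A membrane gives an extension $\bar\sigma:Z_0\cup D^{r+1}\to C$. The class $\bar\sigma^*u-\bar f^*x$ vanishes on $Z_0$, so it comes from $H^k(D^{r+1},S^r;\Z)$. It is zero unless $r+1=k$. In that case we make it zero by tubing the membrane to copies of a meridian. The cycles $Z$ and $Z'$ differ by the boundary of the handle, and the new pushoff misses both $Z$ and the handle. Its linking class with $Z'$ thus equals its linking class with $Z$. That class is the pullback of $\bar\sigma^*u=\bar f^*x$ under the map collapsing the handle to its core. Hence \eqref{eq:link} holds for $Z'$.

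We arrive at a $\xi$-manifold $Z$ for which $f$ is $c$-connected. Property (a) holds by bordism invariance. The map $f$ induces isomorphisms on homology and cohomology through degree $k$. This gives the assertions about $H_1$ and $H^2$, and shows that $H^1(Z)\cdot H^i(Z)=0$ for $2\le i\le k$. If $y\in H^1(Z)$ and $a\in H^c(Z)$, then $ya$ pairs trivially with $H^k(Z)$, because $y\cdot H^k(Z)=0$. So $ya=0$ by Poincar\'e duality, which proves (b).

Finally, $H_c(X)=0$. By the relative Hurewicz theorem, the composite $\pi_{c+1}(f)\to H_{c+1}(f)\to H_c(Z)$ is therefore onto. Thus every class in $H_c(Z)$ is represented by a sphere which is nullhomotopic in $X$. The normal bundle $f^*\xi$ is trivial over such a sphere, which proves (c).
\end{proof}

\end{document}
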